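# Corporate Culture Without Collapse: The Size and Fragility of Organizations That Overcome Free Riding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Golub and Leduc (2023) show that workers in a large organization will voluntarily maintain its culture when production is an infinite tree of complementary tasks, and that an arbitrarily small shock then destroys all output. We solve the corresponding problem over all finite task networks. With $k$ workers, $N$ collaborations and any distribution of anticipated shocks, the least stake per worker that sustains a good culture is of order $ks/Q(s)$. Here $s=\max\{1/k,1/\sqrt N\}$, and $Q(s)$ is the largest probability that the shock falls in an interval of length $s$. No monotone contract on the outcomes of individual collaborations does better, and networks of logarithmic depth attain the bound. Collapse turns out to be avoidable. Small shocks must reduce expected output by the total cost of maintaining the culture, and they need not reduce it by more. Networks with this minimal fragility support every individually rational culture above the critical level, including the efficient one.

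## 1. Introduction

The culture of a large organization is kept up by many people, each of whom pays the whole cost of her effort and has almost no effect on the result. If output responds smoothly to the average effort of $k$ workers, each needs a stake of order $k$ in that output before she will contribute (Olson, 1965). Large organizations offer no such stakes, and some have strong cultures nonetheless.

Elliott, Golub and Leduc (2023), henceforth EGL, locate an explanation in the structure of production. Every task needs several types of subtask, and the collaborations that deliver them work with a probability set by the culture. The chance of completing a project then jumps from zero at a critical level of culture. Just above this precipice, output is so sensitive that a bounded stake motivates any number of workers. The price is that the organization stays at the edge, where a small shock stops production.

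That conclusion is derived for trees, in the limit of infinite depth. It leaves open whether a finite organization can use the mechanism, how much work it must do to use it, and whether collapse is the price of voluntary contribution or a feature of trees. We answer these questions for all networks. We keep EGL's technology at every task, and we allow a subtask to serve several other tasks, as when one data set feeds several reports.

Our first result determines, up to a constant factor, the least stake that sustains a given culture. It holds for every number of workers, number of collaborations and distribution of shocks. Without shocks, bounded stakes suffice exactly when the number of collaborations is at least of order $k^2$. If each worker takes part in a fixed number of collaborations, the least stake is of order $\sqrt k$, and independent errors by the workers do not raise this order. A production network can thus do as well as a principal who observes every collaboration and may write any monotone contract.

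Our second result determines how fragile the organization must be. In every network, a shock of order $1/k$ destroys expected output worth at least the total cost of the workers' investments. There are networks of size $O(k^2)$ in which small shocks destroy essentially no more. They can hold culture far above the precipice, at the efficient level, whereas every positive-investment equilibrium on the tree converges to the precipice.

Two extensions concern how much planning this takes. A network wired entirely at random, with $O(k^2)$ collaborations, already supports EGL's equilibrium. And when the common shock is large and smooth, which by itself defeats every network, one noisy bit of private information per worker can bring the stake back from $k$ to $\sqrt k$.

Our approach combines the theory of pivotal players with ideas from the design of reliable circuits, in particular the amplification method of Valiant (1984) and the shrinking random layers of Hoory, Magen and Pitassi (2006). Section 4.1 describes these debts and the related work in economics.

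## 2. A task-based model with shared subtasks

### 2.1. Model

**2.1.1. Networks.** Fix integers $m,n\ge2$ and write $d=mn$. A *network* $G$ consists of finitely many tasks arranged in layers. The bottom layer contains the *leaves*, and the top layer is a single *root*. Each task above the bottom has $m$ disjoint sets of $n$ inputs, all in the layer immediately below. The sets are the required types of input, and the members of a set are substitutes. Different tasks may share inputs. A link from a task to one of its inputs is a *collaboration*, and the *size* of $G$ is its number of links. Tasks that do not feed into the root can be deleted without affecting anything below.

Links are operational independently with probability $\pi$, the level of culture. Leaves succeed. Any other task succeeds if, for each type, it has an operational link to a successful input of that type. The *reliability* $\rho_G(\pi)$ is the probability that the root succeeds.

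**2.1.2. The tree.** A task whose inputs succeed independently with probability $r$ succeeds with probability
$$R_\pi(r)=\bigl(1-(1-\pi r)^n\bigr)^m .$$
Without sharing, a network with $T+1$ layers is a tree, and its reliability is the iterate $R_\pi^T(1)$. This decreases to $\rho(\pi)$, the largest fixed point of $R_\pi$, which is the reliability of EGL's infinite tree. The following is a form of their Lemma 1.

**Lemma 1.** *There is $\pi_{\rm crit}\in(0,1)$ such that $\rho=0$ below $\pi_{\rm crit}$ and $r_{\rm crit}:=\rho(\pi_{\rm crit})>0$. For $\pi>\pi_{\rm crit}$, the map $R_\pi$ has exactly two positive fixed points $u(\pi)<\rho(\pi)$. Both are smooth in $\pi$, with $u$ decreasing and $\rho$ increasing. We have $R_\pi(r)>r$ exactly when $r$ lies between them, and $R'_\pi(u(\pi))>1$.*

**2.1.3. An illustration.** Let $m=n=2$, so that $\pi_{\rm crit}=27/32$. At $\pi=0.9$ the fixed points are $u\approx0.54$ and $\rho\approx0.97$. In a deep tree, success rates settle at $0.97$ and respond mildly to culture.

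Suppose instead that some early work is done in *silos*: small groups of tasks that draw repeatedly on the same few inputs and therefore often fail together. With enough silos, only $54\%$ of early tasks succeed. Later layers then magnify any departure from $54\%$, toward $97\%$ or toward zero. The organization has acquired a precipice at $\pi=0.9$.

### 2.2. How sensitive can a network be?

For a random variable $\theta$, let
$$Q(h)=\sup_y\Pr(y\le\theta\le y+h)$$
be its concentration function. The next lemma limits the sensitivity of any monotone function of the links.

**Lemma 2.** *Let $I\subset(0,1)$ be a compact interval. There is a constant $K$ with the following property. Let $f:\{0,1\}^N\to[0,1]$ be nondecreasing, and let $p(\pi)$ be its mean when its arguments are independent Bernoulli$(\pi)$ variables. If $h\ge0$ and both $z+\theta$ and $z-h+\theta$ lie in $I$ almost surely, then*
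$$\mathbb E\bigl[p(z+\theta)-p(z-h+\theta)\bigr]\le\min\Bigl\{Q(h),\;Kh\sqrt N\,Q(1/\sqrt N)\Bigr\}.$$

In particular, a precipice of fixed height and width $\delta$ requires order $\delta^{-2}$ links. This many are enough, even though every link is unreliable and every task has the same technology.

**Lemma 3.** *Let $I\subset(\pi_{\rm crit},1)$ be a compact interval and let $\epsilon>0$. There is $K$ such that each $\delta\in(0,1/K]$ has an associated $L\le K\log(1/\delta)$ with the following property. For every $\tau\in I$, some network with $L$ layers and size at most $K/\delta^2$ satisfies*
$$\rho_G(\pi)\le\epsilon\ \text{ for }\pi\le\tau,\qquad |\rho_G(\pi)-\rho(\pi)|\le\epsilon\ \text{ for }\pi\ge\tau+\delta .$$

We call such a network a *switch at $\tau$*. By letting switches control only part of production, we can also choose the height of the precipice.

**Lemma 4.** *Let $J=[\pi_-,\pi_+]\subset(\pi_{\rm crit},1)$. There is $B$ such that, for every $T\ge1$, there are $B$-Lipschitz functions $\rho=g_0>g_1\ge\dots\ge g_{d^T}=0$ on $J$ with $g_j-g_{j+1}\le\pi_+^T$ and the following property. For every $\epsilon>0$ there is $K$ such that, for all $j$, all $\tau\in J$ and all $\delta\in(0,1/K]$, some network with at most $K\log(1/\delta)$ layers and size at most $K/\delta^2$ satisfies*
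$$|\rho_G-g_j|\le\epsilon\ \text{ on }[\pi_-,\tau],\qquad|\rho_G-\rho|\le\epsilon\ \text{ on }[\tau+\delta,1].$$

## 3. Endogenous culture in finite organizations

### 3.1. A model of investment

There are $k$ workers. Worker $i$ chooses an investment $x_i\in[0,\bar x]$, measured in units of culture, at cost $c(x_i)$. The function $c$ is continuous, convex and strictly increasing, with $c(0)=0$. Culture is
$$\pi=z(x)+\theta,\qquad z(x)=\underline\pi+\sum_iw_ix_i .$$
Here $\underline\pi$ is the baseline, and the weights satisfy $\sum_iw_i=1$ and $1/(\beta k)\le w_i\le\beta/k$ for a fixed $\beta\ge1$. The shock $\theta\in[-\bar\theta,\bar\theta]$ has an arbitrary distribution that is known to the workers. It is realized after they invest simultaneously. Worker $i$ receives her *stake* $a_i>0$ if the root succeeds, so her payoff is
$$a_i\,\mathbb E\rho_G\bigl(z(x)+\theta\bigr)-c(x_i).$$

Fix a target $\pi^*=\underline\pi+x^*$ with $0<x^*<\bar x$.

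**Assumption 1.** $\underline\pi-\bar\theta>0$, $\ \underline\pi+\bar x+\bar\theta<1$, and $\pi^*-\bar\theta>\pi_{\rm crit}$.

The first two conditions say that no collaboration is ever certain to fail or to work. EGL do not impose them. We need them for our lower bounds, since a perfect culture could be policed by making every link indispensable.

**Definition 1.** An equilibrium *sustains* $\pi^*$ if $\mathbb E z(x)\ge\pi^*$.

Fix a compact interval $J=[\pi_-,\pi_+]\subset(\pi_{\rm crit},1)$ whose interior contains $[\pi^*-\bar\theta,\ \underline\pi+\bar x+\bar\theta]$. Its left end may be as close to $\pi_{\rm crit}$ as we like. Constants denoted $K$ may depend on $J$, on the fixed parameters above, and on $\epsilon$ where it appears. They never depend on $k$, $N$ or the distribution of $\theta$.

### 3.2. Equilibrium analysis

A worker moves culture by about $1/k$, and $N$ collaborations can detect a movement of about $1/\sqrt N$. Define
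$$s=\max\Bigl\{\frac1k,\frac1{\sqrt N}\Bigr\},\qquad A=\frac{ks}{Q(s)} .$$
We can now state the main result.

**Theorem 1.**

*(a) There is $K$ such that, in any network of size at most $N$, every pure, mixed or correlated equilibrium that sustains $\pi^*$ has*
$$\sum_iw_ia_i\ge A/K.$$
*The same holds if each worker $i$ is instead paid $a_if_i$, where $f_i$ is any nondecreasing $[0,1]$-valued function of the $N$ link outcomes.*

*(b) For every $\epsilon>0$ there is $K$ such that the following holds for all $k,N\ge K$ and every distribution of $\theta$. There is a network with size at most $N$, with at most $K\log k$ layers, and with $|\rho_G-\rho|\le\epsilon$ on $J$, in which a pure equilibrium sustains $\pi^*$ whenever $\min_ia_i\ge KA$.*

Part (a) covers rewarding different workers for different tasks. It also covers any other scheme under which nobody gains from a failed collaboration. Part (b) says that a single common project matches all these schemes up to a constant factor. The network that does so is almost as productive as the infinite tree at every level of culture in $J$.

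The formula for $A$ gives the following cases.

| Anticipated shock | Order of the least stake |
|---|---|
| None, or a shock with an atom of fixed mass | $\max\{1,\ k/\sqrt N\}$ |
| $\sigma\xi$, where $\xi$ has a fixed bounded density | $\max\{1,\ k/\sqrt N,\ \sigma k\}$ |
| The average of $k$ i.i.d. nondegenerate bounded errors | $\max\{\sqrt k,\ k/\sqrt N\}$ |

The last row uses $Q(s)\asymp\min\{1,s\sqrt k\}$, which follows for $s\ge1/k$ from the Berry–Esseen theorem and Chebyshev's inequality.

EGL's conclusion is the first row with $N=\infty$, and Olson's is the second row with $\sigma$ fixed. Between them lie organizations with bounded workloads ($N\asymp k$) and fallible workers. For these, the best architecture reduces the required stake from $k$ to $\sqrt k$, and no architecture reduces it further.

We turn to fragility. In the *symmetric model*, $\theta=0$, $w_i=1/k$ and $a_i=a$, and constants may also depend on $a$. As in EGL, we consider an unanticipated fall in the baseline after investments are made. Let
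$$\Delta^*=c(x^*)/a$$
be the cost of the target culture as a share of the value of the project. The target is *individually rational* if $\Delta^*<\rho(\pi^*)$.

**Theorem 2.** *Consider the symmetric model.*

*(a) In any network, a pure equilibrium with culture $\pi\ge\pi^*$ has $\rho_G(\pi)-\rho_G(\pi-t)\ge\Delta^*$ for all $t\in[1/k,\pi]$.*

*(b) Suppose that this equilibrium is symmetric and that the baseline falls permanently by $t\in[(1+1/\Delta^*)/k,\ \underline\pi]$. Let workers then revise their investments one at a time, in any order, with no revision lowering the reviser's payoff. Reliability never again exceeds $\rho_G(\pi)-\Delta^*$.*

*(c) Suppose that the target is individually rational. For every $\epsilon>0$ there is $K$ such that, for all $k\ge K$, some network with size at most $Kk^2$ and at most $K\log k$ layers has a symmetric pure equilibrium with the following properties. Its culture satisfies $\pi\in[\pi^*,\pi^*+K/k]$, its reliability is within $\epsilon$ of $\rho(\pi^*)$, and*
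$$\rho_G(\pi)-\rho_G(\pi-t)\le\Delta^*+\epsilon+Bt\qquad\text{for all }t\in[0,\pi-\pi_-].$$
*The constant $B$ is that of Lemma 4, and does not depend on $k$ or $\epsilon$.*

Parts (a) and (c) identify the exact price of voluntary contribution. A small shock must destroy expected output worth $ka\Delta^*=kc(x^*)$, which is what the culture costs to maintain, and it need not destroy more. If that cost is two percent of the project's value, reliability need fall by only two percentage points. On the infinite tree it falls to zero.

Part (c) also removes the inefficiency of EGL's equilibrium. Suppose that surplus per worker on the tree, $a\rho(\underline\pi+x)-c(x)$, has a positive maximum at an interior $x^*$. The corresponding culture lies strictly above $\pi_{\rm crit}$, because $\rho$ has infinite right derivative there (EGL, Lemma 1). On the tree, large organizations cannot sustain it. With shared subtasks they can, using the same technology and the same stakes.

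Part (c) holds investments fixed after the shock, as EGL do, and the loss can be larger if workers then disinvest. Part (b) identifies a fragility that no design removes: self-interested adjustment never repairs the damage. If play settles at a symmetric equilibrium after each such shock, investment must fall below $x^*$ within $1+1/\Delta^*$ shocks.

## 4. Discussion and Extensions

### 4.1. Connections with earlier work

A discontinuous reward can make every member of a group pivotal. This is the basis of threshold public goods (Palfrey and Rosenthal, 1984; Bagnoli and Lipman, 1989) and of the group penalties in Holmström (1982). Noise weakens the effect (Nitzan and Romano, 1990), and Fudenberg, Levine and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2000) give general square-root limits on influence. Theorem 1(a) belongs to this tradition. Its ingredients are the slope bound of Moore and Shannon (1956) and the representation of a monotone system as a mixture of quota rules (Samaniego, 1985).

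The main new content is that production itself can attain these limits. No one in our networks observes aggregate effort or commits to a penalty. Babaioff, Feldman, Nisan and Winter (2012) and Dasaratha, Golub and Shah (2024) design contracts for a given team technology, whereas we design the network for given rewards. Elliott, Golub and Leduc (2022) study investment in a firm's own links, and Titton (2024) studies sourcing under correlated supplier risk.

The switch adapts known ideas. Valiant (1984) amplified small biases by iterating an AND–OR map near its unstable fixed point. Hoory, Magen and Pitassi (2006) reduced the size of this construction using random layers of decreasing width. Computation with unreliable parts goes back to von Neumann (1956), and Makur, Mossel and Polyanskiy (2020) analyze noisy random layered networks through the same kind of Markov chain that we use. Our setting requires in addition that the threshold be placed anywhere above $\pi_{\rm crit}$, and given any height, using only the pattern of sharing. Our equilibria are constrained maximizers of a potential in the sense of Monderer and Shapley (1996).

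We prove existence and do not address equilibrium selection. We have made no attempt to optimize the constants.

### 4.2. Which features of the network matter?

Both complementarity and sharing are needed. By the proof of Theorem 1(a), a bound $\rho_G'\le D$ on the feasible range of culture forces an average stake of order at least $k/D$.

Suppose first that tasks are simple, with $m=1$. An operational link that is pivotal for the root lies on every operational path from the root to a leaf. There are thus fewer than $L$ such links in a network with $L$ layers, and Russo's formula gives $\pi\rho_G'(\pi)\le L$. Bounded stakes then require order $k$ layers, against order $\log k$ with complex tasks. The latter is optimal, since size is at most $2d^{L-1}$ and must be at least of order $k^2$. We leave open whether very deep simple networks can attain size $O(k^2)$.

Suppose next that there is no sharing, although the tree may be irregular. Success is then a read-once monotone formula in the links. Boppana (1989) proved that such a formula on $N$ variables satisfies $\rho_G'(\pi)\le N^{1/\Gamma}H(\rho_G(\pi))/H(\pi)$, where $H$ is binary entropy and $\Gamma=1/\log_2(\sqrt5-1)\approx3.27$. A pure hierarchy therefore needs at least order $k^{\Gamma}$ collaborations.

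The sharing need not be planned. Call a layer *randomly wired* if each of its tasks independently draws its inputs as a uniformly random ordered list of $d$ distinct tasks from the layer below. Let $G_L$ have $L$ layers of $L^3$ tasks beneath the root, with all wiring random. Its size is at most $dL^4$.

**Proposition 1.** *In the symmetric model, suppose that $\underline\pi<\pi_{\rm crit}$ and $ar_{\rm crit}>c(\pi_{\rm crit}-\underline\pi)$. For every $\epsilon>0$ there is $K$ such that the following holds whenever $k\ge K$ and $L^2\ge Kk$. With probability at least $1-\epsilon$, the network $G_L$ has a symmetric pure equilibrium with culture within $K/k$ of $\pi_{\rm crit}$ and reliability within $\epsilon$ of $r_{\rm crit}$. Any shock larger than $K/k$ reduces its reliability to at most $\epsilon$.*

With $L\asymp\sqrt k$, this is EGL's fragile equilibrium in a typical finite organization of the smallest possible order of size. Design is needed to move the precipice and reduce its height, but a precipice arises without it.

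### 4.3. Dispersed information

By Theorem 1, a smooth shock of fixed size forces stakes of order $k$. This can change when workers know a little about the shock.

Let workers be identical. Suppose that a share $\omega$ of the organization's practices is disrupted, where $\omega$ is uniform on $[0,1]$, and that $\theta=-\sigma\omega$. Here $\sigma\in(0,\bar\theta]$ is fixed, with $x^*+\sigma<\bar x$, and constants may depend on it. Before investing, each worker privately inspects one practice. Her signal equals $1$ with probability $\omega$ and $0$ otherwise, independently across workers given $\omega$. Put $\eta=\max\{k^{-1/2},N^{-1/2}\}$.

**Proposition 2.** *There is $K$ such that, in any network of size at most $N$, an equilibrium that sustains $\pi^*$ requires $a\ge k\eta/K$. Conversely, for $k,N\ge K$ there are a stake $a\le Kk\eta$, a network of size at most $N$, and a pure Bayesian equilibrium in which, for every $\omega$,*
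$$\mathbb E[\pi\mid\omega]\ge\pi^*\quad\text{and}\quad\mathbb E\bigl[(\pi-\pi^*)^2\mid\omega\bigr]\le K\eta^2 .$$

Workers who see damage invest more, and in aggregate they offset a shock that none of them knows. The distribution of culture concentrates at the precipice, which is what keeps them pivotal. With $N\asymp k$, the least stake is again of order $\sqrt k$. The proof uses the linearity of signal probabilities in the shock, and we do not claim this rate for general signals.

## 5. Proofs

**Proof of Lemma 1.** The elasticity of $R_\pi$ with respect to $r$ is
$$\frac{mn}{\sum_{j=0}^{n-1}(1-\pi r)^{-j}} .$$
It equals $m>1$ at $r=0$, has negative derivative while $\pi r<1$, and tends to $0$ as $\pi r\to1$. Hence $\log(R_\pi(r)/r)$ is strictly concave in $\log r$ and tends to $-\infty$ as $r\to0$. It is increasing in $\pi$, and it is negative at $r=1$ when $\pi<1$. It is negative everywhere for small $\pi$, and positive just below $r=1$ when $\pi=1$.

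Let $\pi_{\rm crit}$ be the value of $\pi$ at which its maximum is zero. At $\pi_{\rm crit}$ it has a single zero $r_{\rm crit}$, where its second derivative is negative. Above $\pi_{\rm crit}$ it has two simple zeros. The implicit function theorem gives the remaining claims. ∎

**Proof of Lemma 2.** Let $f_j$ be the average of $f$ over configurations with exactly $j$ ones. Monotonicity gives $f_{j+1}\ge f_j$, and differentiation gives
$$p'=\sum_{j=0}^{N-1}(f_{j+1}-f_j)\,b_j,\qquad b_j(\pi)=N\binom{N-1}j\pi^j(1-\pi)^{N-1-j}.\tag{1}$$
The coefficients sum to at most one, and each $b_j$ is a unimodal probability density on $[0,1]$. The expectation in the lemma equals
$$\int_0^1p'(\pi)\Pr(\pi-z\le\theta\le\pi-z+h)\,d\pi\le Q(h).$$

For the second bound, Stirling's formula gives $b_j\le M:=K_0\sqrt N$ on $I$, with $K_0$ depending only on $I$. The set $\{b_j>v\}$ is an interval, of length $\ell(v)$ say, and it is covered by at most $1+\ell(v)\sqrt N$ intervals of length $1/\sqrt N$. Since $\int\ell(v)\,dv=1$, for $y\in[z-h,z]$ we have
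$$\mathbb Eb_j(y+\theta)\le Q(1/\sqrt N)\int_0^M\bigl(1+\ell(v)\sqrt N\bigr)dv\le(K_0+1)\sqrt N\,Q(1/\sqrt N).$$
Substitute in (1) and integrate over $y$. ∎

The next proof and that of Proposition 1 use the following observation. Suppose that a fraction $r$ of the $W$ tasks in a layer succeed, and that the next layer is randomly wired. Take probabilities over both the wiring and the links. Conditionally on all lower layers,
$$\text{the new tasks succeed independently, each with probability within }d^2/W\text{ of }R_\pi(r).\tag{2}$$
Indeed, sampling $d$ inputs with replacement would give exactly $R_\pi(r)$, and it produces a repetition with probability at most $d^2/W$.

**Proof of Lemma 3.** We prove the statement with $\pi\le\tau-\delta$ in place of $\pi\le\tau$. The lemma follows by enlarging $I$ slightly, shifting $\tau$ and halving $\delta$. Write $u=u(\tau)$. All constants below are uniform in $\tau\in I$, and $\delta$ is taken small after they have been chosen. Let $\epsilon'>0$ be a constant to be fixed in Step 4.

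*Step 1: reaching the unstable fixed point.* A silo has $T_0$ layers of $d$ tasks beneath its root, and each task above the bottom uses the whole layer below it. The root fails if all $d^2$ links between two consecutive layers fail. Its reliability therefore satisfies
$$q_0(\pi)\le\bigl(1-(1-\pi)^{d^2}\bigr)^{T_0-1}.$$
Fix $T_0$ so that $q_0(\tau)<u(\tau)$ on $I$. The tree with the same number of layers has reliability $q_1(\tau)\ge\rho(\tau)>u(\tau)$. Choose $\alpha\in[0,1]$ with
$$\alpha q_1(\tau)+(1-\alpha)q_0(\tau)=u .$$
By (1), both $q_0'$ and $q_1'$ are at least some $\kappa>0$ on a neighborhood of $I$.

*Step 2: the random network.* By Lemma 1 and compactness, there are $\gamma>0$ and $\lambda>1$ such that $[u-\gamma,u+\gamma]\subset(0,\rho(\tau))$ and $R_\tau'\ge\lambda^2$ on this interval. Let $H$ be the least integer with $\gamma\lambda^{-H}\le\kappa\delta/3$. For a constant $C\ge1$ and $0\le\ell\le H$, set
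$$e_\ell=\gamma\lambda^{\ell-H},\qquad W_\ell=\Bigl\lceil\frac C{e_0e_\ell}\Bigr\rceil .$$
Then $e_0\asymp\delta$ and $\sum_\ell W_\ell=O(C/\delta^2)$, while $W_H\to\infty$ as $\delta\to0$.

Layer $0$ consists of the roots of $W_0$ disjoint networks from Step 1. Of these, $\lfloor\alpha W_0\rfloor$ are trees and the rest are silos. For $1\le\ell\le H$, layer $\ell$ has $W_\ell$ tasks and is randomly wired. On top we place a tree with $T+1$ layers, whose leaves are a uniformly random list of $d^T$ distinct tasks from layer $H$. The constant $T$ is chosen so that, for all $\tau\in I$ and $\pi\in[\tau,1]$,
$$R_\tau^T(u-\gamma)\le\epsilon',\qquad R_\pi^T(u+\gamma)\ge\rho(\pi)-\epsilon',\qquad R_\pi^T(1)\le\rho(\pi)+\epsilon'.\tag{3}$$
This is possible by Dini's theorem, since Lemma 1 shows that the three iterates converge monotonically to continuous limits. The network has size $O(\delta^{-2})$. Its number of layers is $T_0+1+H+T=O(\log(1/\delta))$, which does not depend on $\tau$.

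*Step 3: amplification.* Fix $\pi$. Let $r_\ell$ be the fraction of successful tasks in layer $\ell$, and put $\xi_{\ell+1}=r_{\ell+1}-R_\pi(r_\ell)$. By (2),
$$\mathbb E\xi_{\ell+1}^2\le\frac1{4W_{\ell+1}}+\frac{d^4}{W_\ell^2}\le\frac1{W_{\ell+1}} .$$
Let $\mathcal E$ be the event that $|r_0-\mathbb Er_0|\le e_0$ and $|\xi_{\ell+1}|\le(\lambda^2-\lambda)e_\ell$ for all $\ell<H$. Chebyshev's inequality gives
$$\Pr(\mathcal E^c)\le\frac1C\Bigl(\frac14+\frac{\lambda}{(\lambda^2-\lambda)^2}\sum_{\ell\ge0}\lambda^{-\ell}\Bigr).$$
Choose $C$ so that this is at most $\epsilon'$.

If $\pi\ge\tau+\delta$, then $\mathbb Er_0\ge u+\kappa\delta-1/W_0\ge u+2e_0$. On $\mathcal E$ we therefore have $r_0\ge u+e_0$. Moreover, $r_\ell\ge u+e_\ell$ implies
$$r_{\ell+1}\ge R_\tau(u+e_\ell)-(\lambda^2-\lambda)e_\ell\ge u+e_{\ell+1}.$$
Hence $r_H\ge u+\gamma$. If $\pi\le\tau-\delta$, the same argument with the inequalities reversed gives $r_H\le u-\gamma$ on $\mathcal E$.

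Given the outcomes in layer $H$, the root succeeds with probability within $d^{2T}/W_H\le\epsilon'$ of $R_\pi^T(r_H)$. Using (3) and averaging over wirings, we obtain
$$\mathbb E\rho_G(\tau-\delta)\le3\epsilon',\qquad\mathbb E\rho_G(\pi)\ge\rho(\pi)-3\epsilon'\quad\text{for }\pi\ge\tau+\delta .$$

*Step 4: fixing the wiring.* For every wiring and every $\pi\ge\tau$, we have $\rho_G(\pi)\le R_\pi^T(1)\le\rho(\pi)+\epsilon'$. Choose $\tau+\delta=\pi_1<\dots<\pi_\nu=1$, with $\nu\le2+2/\epsilon$, so that $\rho$ rises by at most $\epsilon/2$ between neighboring points. The sum
$$\rho_G(\tau-\delta)+\sum_{j=1}^\nu\bigl(\rho(\pi_j)+\epsilon'-\rho_G(\pi_j)\bigr)$$
has nonnegative terms and mean at most $4(\nu+1)\epsilon'$. Take $\epsilon'=\epsilon/(24+16/\epsilon)$. Then some wiring makes the sum at most $\epsilon/2$. Since $\rho_G$ is nondecreasing, this wiring satisfies the required bounds at every $\pi$. ∎

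**Proof of Lemma 4.** Take a tree with $T+1$ layers and order its $d^T$ leaves lexicographically. Let $g_j(\pi)$ be the probability that the root succeeds when the first $j$ leaves fail and the others succeed independently with probability $\rho(\pi)$. Then $g_0=\rho$, because $\rho$ is a fixed point, and $g_{d^T}=0$. A leaf can be pivotal only if all $T$ links on its path are operational, so $0\le g_j-g_{j+1}\le\pi_+^T$. The first leaf is pivotal with positive probability, so $g_0>g_1$.

Because the order is lexicographic, all but at most one of the root's inputs have reliability $0$ or $\rho(\pi)$. Thus $g_j=\varphi(\pi,\rho(\pi),\tilde g(\pi))$, where $\tilde g$ is a function of the same kind for $T-1$, and $\varphi$ belongs to a finite family of polynomials that does not depend on $T$. The derivative of $\varphi$ in its last argument is at most $\pi_+$, since that input matters only if its link is operational. The largest Lipschitz constants therefore satisfy $B_T\le B_*+\pi_+B_{T-1}$ for a constant $B_*$. So they are bounded uniformly in $T$.

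Now fix $\tau_0\in(\pi_{\rm crit},\pi_-)$ and take $\delta\le\pi_--\tau_0$. Apply Lemma 3 on $[\tau_0,\pi_+]$ with accuracy $\epsilon/d^T$. Replace the first $j$ leaves by disjoint copies of a switch at $\tau$, and the other leaves by disjoint copies of a switch at $\tau_0$. All copies have the same number of layers, so the result is a network. The copies succeed independently, and the root's reliability is $1$-Lipschitz in the reliability of each. The stated bounds follow. ∎

The next lemma turns a steep stretch of the reliability curve into an exact equilibrium, without requiring concavity. Fix $x^\dagger\in(x^*,\bar x)$, and let $\Lambda$ be a Lipschitz constant for $c$ on $[0,x^\dagger]$. Write $F(z)=\mathbb E\rho_G(z+\theta)$.

**Lemma 5.** *Let $\underline\pi<z_0<z_1\le\underline\pi+x^\dagger$, and put $x_0=z_0-\underline\pi$.*

*(a) If*
$$F(z_1)-F(z_0)\ge\frac{\Lambda\,(z_1-z_0+\max_iw_i)}{\min_ia_iw_i},$$
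*then there is a pure equilibrium with $z(x)\ge z_0$.*

*(b) In the symmetric model, suppose that $a[F(z_1)-F(z_0)]\ge c(x_0)+k\Lambda(z_1-z_0)$. Then there is a symmetric pure equilibrium whose culture $z$ satisfies*
$$z_0\le z\le z_0+\frac{ax_0}{kc(x_0)},\qquad F(z)\ge F(z_1)-\frac{k\Lambda(z_1-z_0)}a .$$

**Proof.** Let $x$ maximize
$$\Phi(x)=F(z(x))-\sum_ic(x_i)/a_i$$
over the compact set $\{z(x)\ge z_0\}$. A deviation by worker $i$ changes her payoff by $a_i$ times the change in $\Phi$. Hence no deviation within the set is profitable. A deviation that leaves the set pays at most $a_iF(z_0)$. It suffices to show that each worker who has such a deviation satisfies
$$a_iF(z(x))-c(x_i)\ge a_iF(z_0).\tag{4}$$

(a) For such a worker, $z(0,x_{-i})\in[z_0-w_i,z_0)$. Starting from $(0,x_{-i})$, raise the investments that are below $z_1-\underline\pi$ toward that level until $z=z_1$. Call the result $x'$. These increases add at most $\Lambda(z_1-z_0+w_i)/\min_ja_jw_j$ to $\sum_jc(x_j)/a_j$. The inequality $\Phi(x)\ge\Phi(x')$ then gives
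$$F(z(x))-\frac{c(x_i)}{a_i}\ge F(z_1)-\frac{\Lambda(z_1-z_0+w_i)}{\min_ja_jw_j}\ge F(z_0),$$
which is (4).

(b) By convexity of $c$, we may take the maximizer to be symmetric, with common investment $y\ge x_0$ and culture $z$. Comparing it with the symmetric profile that yields $z_1$, we get
$$aF(z)-k[c(y)-c(x_0)]\ge aF(z_1)-k\Lambda(z_1-z_0)\ge aF(z_0)+c(x_0).$$
This gives (4) and the bound on $F(z)$. It also gives $c(y)-c(x_0)\le a/k$. The slope of $c$ beyond $x_0$ is at least $c(x_0)/x_0$, and the bound on $z$ follows. ∎

**Proof of Theorem 1.** (a) Add dummy links if necessary, so that there are exactly $N$. Condition on the profile of investments, which is independent of $\theta$. By investing $0$, worker $i$ lowers culture by at most $h=\beta/k$.

We claim that her expected pay falls by at most $Ka_i/A$. If $s=1/k$, this follows from the first bound in Lemma 2, since $Q(h)\le(\beta+1)Q(s)$ and $ks=1$. If $s=1/\sqrt N$, it follows from the second bound.

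Always investing $0$ is not a profitable deviation, so $\mathbb Ec(x_i)\le Ka_i/A$. By Jensen's inequality,
$$c(x^*)\le\sum_iw_i\,\mathbb Ec(x_i)\le\frac KA\sum_iw_ia_i .$$

(b) In Lemma 4, choose $T$ with $\pi_+^T\le\epsilon/4$ and take $j=1$. Put $\Delta_0=\min_J(\rho-g_1)>0$, and use accuracy $\min\{\epsilon,\Delta_0\}/4$. Let $K_1$ be the resulting constant and set $\delta=\sqrt{K_1}\,s$. Choose $y\in[-\bar\theta,\bar\theta]$ with $\Pr(y\le\theta\le y+s)\ge Q(s)/2$, and put
$$\tau=\pi^*+y+s,\qquad z_0=\pi^*,\qquad z_1=\pi^*+s+\delta .$$
When $k$ and $N$ are large, $s$ is small, so these are admissible in Lemmas 4 and 5.

The network of Lemma 4 has size at most $s^{-2}\le N$ and has $O(\log k)$ layers. It satisfies $|\rho_G-\rho|\le\epsilon/2$ on $J$ outside $(\tau,\tau+\delta)$. By monotonicity, $|\rho_G-\rho|\le\epsilon$ on all of $J$ once $\delta$ is small. It also satisfies $\rho_G(\tau+\delta)-\rho_G(\tau)\ge\Delta_0/2$.

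If $\theta\in[y,y+s]$, then $z_0+\theta\le\tau$ and $z_1+\theta\ge\tau+\delta$. For every other $\theta$, reliability is at least as high at $z_1$ as at $z_0$. Hence
$$F(z_1)-F(z_0)\ge\Delta_0Q(s)/4 .$$
The right side of the condition in Lemma 5(a) is at most $\Lambda\beta(1+\sqrt{K_1}+\beta)\,ks/\min_ia_i$. The condition therefore holds when $\min_ia_i\ge KA$ for a large enough $K$. ∎

**Proof of Theorem 2.** (a) Some worker has $x_i\ge x^*$. She does not gain by investing $0$, so
$$a[\rho_G(\pi)-\rho_G(\pi-x_i/k)]\ge c(x^*).$$
The claim follows because $x_i<1$ and $\rho_G$ is nondecreasing.

(b) Let $y\ge x^*$ be the initial investment, and let $y'$ be the average investment at a later date. No revision lowers $a\rho_G-\sum_ic(x_i)$, so total cost rises by at most $a$. By convexity, $c(y')\le c(y)+a/k$, and hence $y'\le y+1/(k\Delta^*)$. Culture is therefore at most $\pi-1/k$, and part (a) applies.

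(c) Choose $\epsilon'\le\epsilon/7$ with $\Delta^*+4\epsilon'<\rho(\pi^*)$, and choose $T$ with $\pi_+^T\le\epsilon'$. By Lemma 4, some $j$ has
$$\Delta:=\rho(\pi^*)-g_j(\pi^*)\in[\Delta^*+3\epsilon',\ \Delta^*+4\epsilon'].$$
Take the corresponding network with accuracy $\epsilon'$, $\tau=\pi^*$ and $\delta=a\epsilon'/(\Lambda k)$. It has size $O(k^2)$ and $O(\log k)$ layers.

With $z_0=\pi^*$ and $z_1=\pi^*+\delta$, we have
$$a[F(z_1)-F(z_0)]\ge a(\Delta-2\epsilon')\ge c(x^*)+k\Lambda\delta .$$
Lemma 5(b) gives an equilibrium with $\pi\in[\pi^*,\pi^*+K/k]$ and $\rho_G(\pi)\ge\rho(\pi^*)-2\epsilon'$. For large $k$ we also have $\rho_G(\pi)\le\rho(\max\{\pi,z_1\})+\epsilon'\le\rho(\pi^*)+2\epsilon'$.

Finally, let $t\in[0,\pi-\pi_-]$. The point $\min\{\pi-t,\pi^*\}$ lies in $[\pi_-,\pi^*]$, within $t$ of $\pi^*$. Therefore
$$\rho_G(\pi-t)\ge g_j(\pi^*)-Bt-\epsilon'=\rho(\pi^*)-\Delta-Bt-\epsilon' .$$
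The loss is at most $\Delta^*+7\epsilon'+Bt$. ∎

**Proof of Proposition 1.** Put $\underline r=1/(2n^2)$. For $r\le\underline r$ we have $R_\pi(r)\le n^2r^2\le r/2$. By the proof of Lemma 1, $R_{\pi_{\rm crit}}(r)-r$ is negative on $(0,1]$ except for a nondegenerate maximum of $0$ at $r_{\rm crit}$. Hence there are $\kappa,\kappa'>0$ such that, for small $h\ge0$ and all $r\in[\underline r,1]$,
$$R_{\pi_{\rm crit}+h}(r)-r\ge\kappa h-\kappa'(r-r_{\rm crit})^2,\qquad R_{\pi_{\rm crit}-h}(r)-r\le-\kappa\bigl(h+(r-r_{\rm crit})^2\bigr).\tag{5}$$
Let $M$ be a large constant. Set $v=M/L$ and $h=\max\{2,4\kappa'/\kappa\}\,v^2$, and take $L$ large.

Let $r_\ell$ be the fraction of successful tasks in layer $\ell$, so that $r_1=1$. Let $S_\ell=\sum_{j<\ell}(r_{j+1}-R_\pi(r_j))$. By (2), $S_\ell$ is the sum of a martingale with variance at most $1/(4L^2)$ and a term of absolute value at most $d^2/L^2$. By Doob's inequality, $\max_{\ell\le L}|S_\ell|\le v$ with probability at least $1-M^{-2}$. We work on this event.

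*Above the critical level.* Let $\pi=\pi_{\rm crit}+h$. By (5), $R_\pi(r)\ge r$ on $[r_{\rm crit}-2v,r_{\rm crit}]$, and by monotonicity $R_\pi(r)\ge r_{\rm crit}$ for $r\ge r_{\rm crit}$. Consider a run of layers with $r_\ell<r_{\rm crit}$, and let $\ell_0$ be the layer just before it. Induction along the run gives
$$r_\ell\ge r_{\rm crit}+S_\ell-S_{\ell_0}\ge r_{\rm crit}-2v .$$
So $r_L\ge r_{\rm crit}-2v$.

*Below the critical level.* Let $\pi=\pi_{\rm crit}-h$, and put $y_\ell=r_\ell-S_\ell-r_{\rm crit}\in[-2,2]$. As long as $r_\ell>\underline r$, (5) and $h\ge2v^2$ give
$$y_{\ell+1}-y_\ell\le-\frac\kappa2\,(v^2+y_\ell^2).$$
This decreasing sequence spends at most $1+4/(\kappa v)$ steps in $[-v,v]$. It spends at most $1+2/(\kappa2^iv)$ steps in each of the two intervals where $2^iv\le|y|\le2^{i+1}v$. The total is $O(1/v)=O(L/M)$. For large $M$, we thus have $r_\ell\le\underline r$ at some $\ell\le L/2$. From then on $r_{\ell+1}\le r_\ell/2+2v\le\underline r$, so $r_L\le2^{-L/2}+4v$.

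Applying (2) to the root, we conclude that as $L\to\infty$,
$$\mathbb E\rho_{G_L}(\pi_{\rm crit}-h)\le M^{-2}+o(1),\qquad\mathbb E\rho_{G_L}(\pi_{\rm crit}+h)\ge r_{\rm crit}-M^{-2}-o(1).$$
For fixed $T$, the tasks within distance $T$ of the root form a tree with probability $1-o(1)$. In that case $\rho_{G_L}(\pi)\le R_\pi^T(1)$ for all $\pi$. By taking $T$ large, we can bring this upper bound as close to $r_{\rm crit}$ as we like on a neighborhood of $\pi_{\rm crit}$. Markov's inequality now gives the following. For any $\epsilon'>0$, if $M$ and then $L$ are large, then with probability at least $1-\epsilon$,
$$\rho_{G_L}(\pi_{\rm crit}-h)\le\epsilon',\qquad\rho_{G_L}(\pi_{\rm crit}+h)\ge r_{\rm crit}-\epsilon',$$
and $\rho_{G_L}\le r_{\rm crit}+\epsilon'$ on a neighborhood of $\pi_{\rm crit}$ that does not depend on $L$.

Take $z_0=\pi_{\rm crit}-h$ and $z_1=\pi_{\rm crit}+h$. If $L^2\ge Kk$ with $K$ large, then $k\Lambda(z_1-z_0)\le a\epsilon'$. Since $ar_{\rm crit}>c(\pi_{\rm crit}-\underline\pi)$, Lemma 5(b) applies for small $\epsilon'\le\epsilon/2$. It gives an equilibrium with culture in $[z_0,z_0+K/k]$ and reliability within $2\epsilon'$ of $r_{\rm crit}$. A shock larger than $K/k$ takes culture below $z_0$, where reliability is at most $\epsilon'$. ∎

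**Proof of Proposition 2.** For the lower bound, condition on all signals and investments. If $j$ of the signals equal $1$, the posterior density of $\omega$ is $(k+1)\binom kj\omega^j(1-\omega)^{k-j}$. By Stirling's formula, this is at most $Kk/\sqrt{1+\min\{j,k-j\}}$. Since $j$ is uniform on $\{0,\dots,k\}$, the posterior concentration function of $\theta$ at $s$ has mean at most $K\min\{1,s\sqrt k\}$. Applying the proof of Theorem 1(a) conditionally, we get
$$c(x^*)\le\frac{Ka\min\{1,s\sqrt k\}}{ks}\le\frac{Ka}{k\eta}.$$

For the upper bound, choose $x^\dagger>x^*+\sigma$. Put $\Lambda_0=c(x^*)/x^*\le\Lambda$ and $\omega_0=\Lambda_0/(96\Lambda)$. Fix $\epsilon>0$ so small that
$$\omega_0\bigl(\rho(\pi^*)-4\epsilon\bigr)>\epsilon .\tag{6}$$
Let $K_1$ be the constant of Lemma 3 for $J$ and $\epsilon$, and set
$$D=\sqrt{K_1}+2\epsilon^{-1/2}+2,\qquad\alpha=2\Lambda D/\epsilon,\qquad a=\alpha k\eta .$$
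Use a switch at $\tau=\pi^*+D\eta$ with $\delta=\sqrt{K_1}\,\eta$. Its size is at most $\eta^{-2}\le N$. Throughout, $\eta$ is small relative to these constants.

A pure strategy is a pair $(x_i^0,x_i^1)$, with one investment for each signal. Define $v_0$ and $v_1$ by
$$\frac1k\sum_ix_i^0=x^*+\eta v_0,\qquad\frac1k\sum_ix_i^1=x^*+\sigma+\eta v_1 .$$
Given $\omega$, culture has mean $\pi^*+\eta[(1-\omega)v_0+\omega v_1]$ and variance at most $\eta^2/4$. By Chebyshev's inequality and the choice of $D$:

- (i) if this mean is at least $\pi^*+2D\eta$, then $\mathbb E[\rho_G(\pi)\mid\omega]\ge\rho(\pi^*)-2\epsilon$;
- (ii) if it is at most $\pi^*+(1+D/2)\eta$, then $\mathbb E[\rho_G(\pi)\mid\omega]\le2\epsilon$.

Maximize
$$\Phi=\mathbb E\rho_G(\pi)-\frac1{2a}\sum_i\bigl[c(x_i^0)+c(x_i^1)\bigr]$$
subject to $v_0,v_1\ge0$. A unilateral deviation changes the deviator's expected payoff by $a$ times the change in $\Phi$. It changes each of $v_0,v_1$ by at most $1/(k\eta)\le1$. So the maximizer is an equilibrium provided that $v_0,v_1\ge1$.

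We first bound $v_0+v_1$ from above. Let $\Phi^\circ=\rho(\pi^*)-\frac k{2a}[c(x^*)+c(x^*+\sigma)]$. By (i), the symmetric profile with $v_0=v_1=2D$ achieves at least $\Phi^\circ-2\epsilon-2\Lambda D/\alpha=\Phi^\circ-3\epsilon$. On the other hand, $\rho_G(\pi)\le\rho(\pi^*)+2\epsilon+B(\pi-\pi^*)_+$ at every feasible $\pi$. Using this and the convexity of $c$, every profile with $v_0,v_1\ge0$ satisfies
$$\Phi\le\Phi^\circ+2\epsilon+\frac{B\eta(v_0+v_1+1)}2-\frac{\Lambda_0(v_0+v_1)}{2\alpha}\le\Phi^\circ+3\epsilon-\frac{\Lambda_0(v_0+v_1)}{4\alpha}.$$
At the maximizer, therefore, $v_0+v_1\le24\epsilon\alpha/\Lambda_0=D/(2\omega_0)$.

Now suppose that $v_0<1$. Then (ii) applies for all $\omega\le\omega_0$. Raise the investments $x_i^0$ that are below $x^\dagger$, keeping them at most $x^\dagger$, until $v_0$ has increased by $4D$. Culture does not fall for any realization of the signals, and (i) now applies for all $\omega\le\omega_0$. Expected reliability rises by at least $\omega_0(\rho(\pi^*)-4\epsilon)$, while the cost term in $\Phi$ rises by at most $2\Lambda D/\alpha=\epsilon$. By (6), this contradicts maximality. The case $v_1<1$ is the same, using $\omega\ge1-\omega_0$.

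The maximizer is thus an equilibrium with $1\le v_0,v_1\le D/(2\omega_0)$. The claims about culture follow from its conditional mean and variance. ∎
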